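\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZM}{\mathrm{ZM}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Zigzag Maps and Higman Embeddings]{On zigzag maps and the Higman embedding theorem for cancellative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We prove the Higman embedding theorem for left cancellative, right cancellative, and cancellative monoids: a finitely generated monoid in one of these classes is recursively presented if and only if it embeds in a finitely presented monoid in the same class. As applications we determine the finitely generated monoids that embed in the right units of a finitely presented special inverse monoid, and we show that no finitely presented cancellative monoid contains all of the others.
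\end{abstract}

\maketitle

\section{Introduction}

Embedding theorems connect finite presentations with computability. The model is Higman's theorem that a finitely generated group is recursively presented exactly when it is a subgroup of a finitely presented group \cite{Higman}. Murski\u{\i} proved the analogue for semigroups \cite{Murskii}, and Belyaev proved it for inverse semigroups \cite{Belyaev}. These results leave out cancellative monoids. Such a monoid need not embed in a group \cite{Malcev}, and the other two theorems give no control over cancellation in the larger semigroup.

The one-sided case has recently come up in the study of finitely presented special inverse monoids. Gray and Kambites used Higman's theorem to show that their groups of units are the finitely generated recursively presented groups \cite{GrayKambites}. Their right units form right cancellative monoids, which were studied by Dolinka and Gray \cite{DG1, DG2}. They showed that every finitely generated submonoid of a monoid with a finite right cancellative presentation embeds in such a monoid of right units. These submonoids are recursively presented. The converse is the Higman embedding problem for right cancellative monoids. To our knowledge it has remained open, as has the two-sided problem.

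In this paper, we settle both. Let $\K$ be the class of left cancellative, of right cancellative, or of cancellative monoids. Theorem \ref{thm:main} states that three conditions on a finitely generated monoid $M$ in $\K$ are equivalent:
\begin{enumerate}

\item[(H1)] $M$ is recursively presented,

\item[(H2)] $M$ embeds in a monoid with a finite $\K$-presentation, and

\item[(H3)] $M$ embeds in a finitely presented monoid that belongs to $\K$.

\end{enumerate}

In (H2) the cancellation laws may be used to derive relations; see Section~\ref{sec:prelim}. The problem above asks whether (H1) implies (H2). Condition (H3) asks for more, since cancellation must itself follow from finitely many ordinary relations.

Our construction can be described in the language of Donsig, Gensler, King, Milan, and Wdowinski \cite{DGKMW}. They recover a left cancellative category as the paths in its inverse semigroup of zigzag maps, and they obtain new left cancellative categories by passing to a Rees matrix semigroup and taking its paths. We start from the paths that can be assembled from infinite matrices of zigzag maps on $M \times \{0,1\}^*$. One such path $\sigma$ records all the relations of $M$. The equations $\sigma w = \sigma w'$, for words $w, w'$ equal in $M$, then follow from the relations of a group and finitely many others. The second factor allows us to split each generator of $M$ into two commuting copies. After we make $\sigma$ a factor of each noninvertible copy, either copy of a word supplies the $\sigma$ needed to rewrite the other. Higman's theorem, applied to the group, is the only deep result used.

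As an application, we show that a finitely generated monoid embeds in the right units of a finitely presented special inverse monoid if and only if it is right cancellative and recursively presented. We also extend the theorem to left cancellative categories. Finally, Higman deduced from his theorem that one finitely presented group contains all finitely presented groups. We deduce from ours that the corresponding statement for cancellative monoids is false.

\section{Preliminaries}\label{sec:prelim}

A monoid $M$ is \emph{left cancellative} if $ab = ac$ implies $b = c$. It is \emph{right cancellative} if the opposite monoid $M^{\op}$ is left cancellative, and \emph{cancellative} if both laws hold. In a left cancellative monoid, $ab = 1$ gives $aba = a$ and hence $ba = 1$. So a product is invertible only if all of its factors are.

We write $A^*$ for the free monoid on $A$ and $1$ for the empty word. A finitely generated monoid, group, or category is \emph{recursively presented} if the set of pairs of words that represent the same element is recursively enumerable. With $\K$ as above, the monoid with \emph{$\K$-presentation} $(A,R)$ is the quotient of $A^*$ by the least congruence that contains $R$ and has quotient in $\K$. This congruence is the closure of $R$ under finitely many rules of inference, so it is recursively enumerable when $R$ is. The term \emph{finitely presented}, used alone, always refers to an ordinary presentation.

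Let $I(X)$ be the inverse monoid of partial bijections of a set $X$. As in \cite{DGKMW}, a \emph{path} in an inverse monoid is an element $s$ with $s^*s = 1$. The paths form a left cancellative monoid, and the paths in $I(X)$ are the injections of $X$ into itself. An arrow $\alpha$ of a left cancellative small category $\C$, with source $s(\alpha)$ and range $r(\alpha)$, gives the partial bijection $\tau_\alpha : \beta \mapsto \alpha\beta$ of $\C$. Products of these maps and their inverses are called \emph{zigzag maps}. With the empty map they form an inverse semigroup $\ZM(\C)$, and $\alpha \mapsto \tau_\alpha$ identifies $\C$ with its paths \cite[Lemma 5.4]{DGKMW}.

We will use the following conventions for Thompson's groups. Let $I$ be a countably infinite discrete set and let $Y = I \times \{0,1\}^{\NN}$. We identify $i \in I$ with the \emph{block} $\{i\} \times \{0,1\}^{\NN}$. A \emph{prefix exchange} is a homeomorphism of $Y$ that locally has the form $(j, \beta\xi) \mapsto (i, \alpha\xi)$, where $\alpha, \beta \in \{0,1\}^*$. Throughout, $Z$ and $Z'$ denote nonempty compact open subsets of $Y$. The prefix exchanges that fix every point outside $Z$ form a group $V(Z)$. It is a copy of Thompson's group $V$, and so it is finitely generated \cite{CFP}. We write $V_c$ for the union of the groups $V(Z)$.

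A prefix exchange $\gamma$ satisfies $\gamma V(Z) \gamma^{-1} = V(\gamma Z)$, and it acts on functions by $(\gamma f)(y) = f(\gamma^{-1} y)$. Any two nonempty compact open sets can be divided into the same number of cylinder sets. This has two consequences:
\begin{enumerate}

\item[(V1)] If two locally constant functions on $Z$ have the same set of values, then an element of $V(Z)$ carries one to the other.

\item[(V2)] $V_c$ is transitive on nonempty compact open sets, and on ordered pairs of disjoint nonempty compact open sets.

\end{enumerate}

\section{Extensions of left cancellative monoids}

We need two ways to enlarge a monoid without losing cancellation. The first makes one element a factor of others, while preserving commutation with a given submonoid.

\begin{defn} Let $C$ be a submonoid of a left cancellative monoid $N$. A \emph{transversal} for $C$ is a subset $R$ of $N$ containing $1$ such that:
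\begin{enumerate}

\item[(T1)] Each $n \in N$ is uniquely a product $rc$ with $r \in R$ and $c \in C$. We write $\rho(n) = r$.

\item[(T2)] For each $n \in N$, the map $r \mapsto \rho(nr)$ is injective on $R$.

\end{enumerate}
\end{defn}

\begin{lem}\label{lem:factor} Let $N$ be left cancellative and let $C$ be a submonoid with transversal $R$. Suppose that $s \in R$ and the elements $b_i \in N$ commute with every element of $C$, and that $b_i N \cap C = \emptyset$. Form $N'$ by adjoining to $N$ generators $x_i, y_i$ and relations
\[
x_i c = c x_i, \quad y_i c = c y_i \quad (c \in C), \qquad x_i s y_i = b_i.
\]
Then $N$ embeds in $N'$, and $N'$ is left cancellative.
\end{lem}
\begin{proof}
We represent $N'$ by paths on a set of normal forms, following van der Waerden's method for free products. Let $\Omega_0 = N$. Let $\Omega_{k+1}$ be the set of triples $(r,z,\omega)$, where $r \in R$, $z$ is one of the new generators, and $\omega \in \Omega_k$. Let $N$ act on $\Omega_0$ by left multiplication and on $\Omega_{k+1}$ by
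\[
n \cdot (r,z,\omega) = (r', z, c \cdot \omega), \quad \text{where } nr = r'c,\; r' \in R,\; c \in C.
\]
By induction on $k$, (T1) shows that this is an action, and (T2) shows that each $n$ acts injectively.

Call the elements of $\Omega_0$ \emph{reduced}. Call $(r,z,\omega)$ reduced if $\omega$ is reduced and there is no $i$ for which $z = x_i$ and $\omega$ has the form $(s,y_i,\omega')$. For $c \in C$ we have $\rho(cs) = s$. By (T2), $c \cdot \omega$ therefore has the form $(s,y_i,\omega')$ if and only if $\omega$ does. It follows that the set $\Omega$ of reduced elements is invariant under $N$. For $\omega \in \Omega$ put
\[
y_i \cdot \omega = (1,y_i,\omega), \qquad
x_i \cdot \omega = \begin{cases}
		b_i \cdot \omega' & \text{ if } \omega = (s,y_i,\omega') \\
		(1,x_i,\omega) & \text{ otherwise}.
	\end{cases}
\]
These maps commute with the action of $C$, and $x_i \cdot (s \cdot (y_i \cdot \omega)) = b_i \cdot \omega$. Thus $N'$ acts on $\Omega$. Since $n \cdot 1 = n$, the monoid $N$ embeds in $N'$.

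Each $y_i$ acts injectively. So does $x_i$: it is injective in each of the two cases, and $b_i \cdot \omega'$ is never a triple with first entry $1$, because $b_i N \cap C = \emptyset$. Hence $N'$ acts by paths in $I(\Omega)$.

Let $\pi : \Omega \to N'$ multiply out the entries. Then $\pi(g \cdot \omega) = g\pi(\omega)$ for each generator $g$, and so $\pi(h \cdot 1) = h$ for all $h \in N'$. If $gh = gh'$ in $N'$, then $h \cdot 1 = h' \cdot 1$, and therefore $h = h'$.
\end{proof}

The second construction enlarges a group of units.

\begin{lem}\label{lem:amalgam} Let $G$ be a subgroup of the group of units of a left cancellative monoid $N$, and let $G'$ be a group containing $G$. Then $N$ embeds in the amalgamated free product $N *_G G'$, which is left cancellative.
\end{lem}
\begin{proof}
The group $G$ acts freely on $N$ and on $G'$ by right multiplication. Choose sets $R \subseteq N$ and $R' \subseteq G'$ of orbit representatives containing $1$. In this situation the normal form theorem for amalgams of monoids \cite[Chapter I, \S 7.3]{Bourbaki} says that each element of $N *_G G'$ is uniquely a product $r_1 \cdots r_k g$, where $g \in G$ and the $r_i$ come alternately from $R \setminus \{1\}$ and $R' \setminus \{1\}$. In particular $N$ embeds.

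Let $\Omega$ consist of the elements whose normal form does not begin with a member of $R \setminus \{1\}$. Then $G\Omega = \Omega$, since multiplication by $G$ preserves $N \setminus G$ and $G' \setminus G$. Each element of the amalgam is uniquely $r\omega$ with $r \in R$ and $\omega \in \Omega$. For $n \in N$ we have $n(r\omega) = r'(g\omega)$, where $nr = r'g$ with $r' \in R$ and $g \in G$. By left cancellation in $N$, the orbit $nrG = r'G$ determines $r$. It then determines $g$, and $g\omega$ determines $\omega$. Thus left multiplication by $n$ is injective. The same is true of the elements of $G'$, which are invertible.
\end{proof}

\section{A monoid of paths associated with a recursive presentation}

In this section $M$ is a left cancellative monoid that is recursively presented on a finite alphabet $A$. Choose a computable sequence $(w_n)_{n \geq 0}$ in $A^*$ such that $(w_{2k}, w_{2k+1})$ runs through all pairs of words that are equal in $M$, each pair appearing infinitely often. Let
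\[
I = \{o\} \cup (\NN \times \ZZ) \quad \text{and} \quad Y = I \times \{0,1\}^{\NN}.
\]

Let $L$ be the monoid of locally constant functions $Y \to M$ under pointwise multiplication, and let $D$ consist of those equal to $1$ outside a compact set. We define $\widetilde{L}$ and $\widetilde{D}$ in the same way with $A^*$ in place of $M$, and we write $f \mapsto \bar{f}$ for the natural map $\widetilde{L} \to L$. For a clopen set $X$, let $f_X$ be the function equal to $f$ on $X$ and to $1$ elsewhere.

The matrix category $I \times (M \times \{0,1\}^*) \times I$ is left cancellative, and its zigzag maps act on $Y \times M$. Among them are the maps $(j,\beta\xi,n) \mapsto (i,\alpha\xi,mn)$ with $m \in M$. Given $f \in L$ and a prefix exchange $\gamma$, such maps fit together to form the path
\[
(y,n) \mapsto (\gamma y, f(\gamma y)\, n)
\]
in $I(Y \times M)$. These paths compose by $(f,\gamma)(f',\gamma') = (f\,(\gamma f'), \gamma\gamma')$. We now single out finitely many of them.

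Define $\ell, p \in \widetilde{L}$, constant on blocks and equal to $1$ on $o$, as follows. If $w_n = a_1 \cdots a_m$, then
\[
\ell(n,j) = \begin{cases}
		a_{j+1} & \text{ if } 0 \leq j < m \\
		1 & \text{ otherwise},
	\end{cases}
\qquad
p(n,j) = \begin{cases}
		1 & \text{ if } j \leq 0 \\
		a_1 \cdots a_{\min(j,m)} & \text{ if } j > 0.
	\end{cases}
\]
Every word occurs infinitely often among the $w_n$. So each value of $\ell$ or $p$ is taken on infinitely many blocks.

Suppose that $j_0, j_1, \dots$ is a computable list, without repetition, of an infinite decidable set of blocks. The \emph{expansion} of this set is the map
\[
(j_0, 0\xi) \mapsto (j_0,\xi), \quad (j_0,1\xi) \mapsto (j_1,\xi), \quad (j_k,\xi) \mapsto (j_{k+1},\xi) \;\text{ for } k \geq 1.
\]
Its $k$th power carries the \emph{first block} $j_0$ onto $j_0 \cup \dots \cup j_k$. We use three prefix exchanges, each fixing $o$ pointwise:
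\begin{itemize}

\item $t$ moves each block $(n,j)$ to $(n,j-1)$.

\item $\lambda$ is the expansion of each of the $|A|+1$ level sets of $\ell$ in $\NN \times \ZZ$.

\item $\kappa$ is the expansion of $J = \{(n,j) : j < 0\}$ on those blocks. It interchanges $(2k,|w_{2k}|)$ with $(2k+1,|w_{2k+1}|)$ for every $k$, and it fixes the remaining blocks.

\end{itemize}

Let $Z_0$ be the union of $o$ and the first blocks of the level sets of $\ell$. Let $o'$ be the first block of $J$, and let $Z_1 = o \cup o'$. The sets $\lambda^k Z_0$ increase to $Y$, and the sets $\kappa^k Z_1$ increase to the union $Y^-$ of $o$ and the blocks in $J$. Moreover,
\begin{equation}\label{eq:basic}
\lambda \ell = \ell, \qquad tp = p\,\ell, \qquad \kappa \bar{p} = \bar{p}.
\end{equation}
The last equation expresses all the relations of $M$ at once.

\begin{rem} Telescoping functions such as $p$ are familiar from the wreath product embeddings of B.~H.~Neumann and H.~Neumann \cite{Neumann}. Prefix exchanges labelled by elements of a group go back to Thompson \cite{Thompson}.
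\end{rem}

The translates of $\bar{p}$ and $\bar{\ell}$ may satisfy many relations besides \eqref{eq:basic}. To exclude these, we attach to each path a formal word that describes it outside a compact set. Let $U$ be the free group on $t, \lambda, \kappa$, acting on $Y$ as above. Take a \emph{letter} $\sigma_u$ for each coset $u\langle \kappa \rangle$ in $U$ and a letter $\eta_u$ for each coset $u\langle \lambda \rangle$. Let $E$ be the monoid generated by these letters with relations
\[
\sigma_u \eta_u = \sigma_{ut} \qquad (u \in U).
\]
The group $U$ acts on $E$ by left translation. By \eqref{eq:basic} there is an equivariant homomorphism $\varphi : E \to L$ with $\varphi(\sigma_u) = u\bar{p}$ and $\varphi(\eta_u) = u\bar{\ell}$.

\begin{lem}\label{lem:E} The monoid $E$ is cancellative.
\end{lem}
\begin{proof}
Since $\langle \kappa \rangle \cap \langle \lambda \rangle = 1$, the word $\sigma_u\eta_u$ determines $u$. The rules $\sigma_u\eta_u \to \sigma_{ut}$ shorten words and do not overlap, so each element of $E$ has a unique irreducible representative $w$. We show that multiplication by a letter on either side is injective. This is clear for $w \mapsto w\sigma_u$ and $w \mapsto \eta_u w$, which preserve irreducibility.

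Multiply $w$ on the right by a fixed $\eta$-letter. Either the result is irreducible and ends in that letter, or it has the form $w'\sigma_u\eta_u$ and reduces to the irreducible word $w'\sigma_{ut}$. In the second case $\eta_u$ and $\sigma_{ut}$ determine $u$, because $\langle \lambda \rangle \cap t\langle \kappa \rangle t^{-1} = 1$. In both cases we recover $w$.

Finally, the reduction of $\sigma_u w$ absorbs an initial segment of $w$. That is, $w = \eta_{u_1} \cdots \eta_{u_k} w'$ with $k \geq 0$, $u_1 = u\kappa^{m_1}$, and $u_{i+1} = u_i t \kappa^{m_{i+1}}$, and the irreducible form is $\sigma_{u'} w'$ with
\[
u' = u\, \kappa^{m_1} t \cdots \kappa^{m_k} t.
\]
As $U$ is free, $u$ and the coset $u'\langle \kappa \rangle$ determine $k$ and $m_1, \dots, m_k$. Again we recover $w$.
\end{proof}

\begin{defn} Let $\Gamma = V_c \rtimes U$. This group acts on $Y$, and it acts on $E$ through $U$. We define
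\[
N = \{ (e,f,\gamma) \in E \times L \times \Gamma : f = \varphi(e) \text{ outside a compact set} \},
\]
with product
\[
(e,f,\gamma)(e',f',\gamma') = (e\,(\gamma e'),\, f\,(\gamma f'),\, \gamma\gamma').
\]
\end{defn}

We regard $\Gamma$, $D$, and $E$ as submonoids of $N$ by means of the triples $(1,1,\gamma)$, $(1,f,1)$, and $(e,\varphi(e),1)$, and we put $\sigma = \sigma_1$ and $\eta = \eta_1$. Let $d_Z(m) \in D$ be the function equal to $m$ on $Z$ and to $1$ elsewhere. Then $d_o$ embeds $M$ in $N$. Let
\[
C = \{ (1,f,v) : f = f_o \text{ and } v \in V(o) \}.
\]
This submonoid is generated by $V(o)$ and the elements $d_Z(a)$ with $a \in A$, for any one proper subset $Z$ of $o$. Hence it is finitely generated. It commutes with $\sigma$ and with $d_{o'}(M)$.

\begin{lem}\label{lem:transversal} The monoid $N$ is left cancellative, and $C$ has a transversal containing $\sigma$. If $m \in M$ is not invertible, then $d_{o'}(m) N \cap C = \emptyset$. If $M$ is cancellative, these statements also hold in $N^{\op}$.
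\end{lem}
\begin{proof}
The monoid $N$ is contained in $(E \times L) \rtimes \Gamma$. By Lemma \ref{lem:E}, it inherits each cancellation law that holds in $M$.

Choose representatives for the cosets $\gamma V(o)$, including $1$. Let $R$ consist of the elements $(e,f,\gamma)$ of $N$ such that $\gamma$ is a representative and $f = 1$ on $\gamma(o)$. Then $R$ contains $1$ and $\sigma$, and the formula for the product gives (T1). To know $\rho(e,f,\gamma)$ is to know $e$, the coset $\gamma V(o)$, and the values of $f$ off $\gamma(o)$. Fix $n = (e_0,f_0,\gamma_0)$ and let $r = (e,f,\gamma) \in R$. Then $\rho(nr)$ gives $e_0(\gamma_0 e)$, the coset $\gamma_0\gamma V(o)$, and the values of $f_0(\gamma_0 f)$ off $\gamma_0\gamma(o)$. Left cancellation in $E$ and $M$ recovers $r$, which proves (T2). The second coordinate of $d_{o'}(m)n$ has noninvertible values on $o'$, so this element is not in $C$.

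Now let $M$ be cancellative. Choose representatives for the cosets $V(o)\gamma$, including $1$, and let $R'$ consist of the elements $(e,f,\gamma)$ such that $\gamma$ is a representative and $f = 1$ on $o$. Then $R'$ contains $1$ and $\sigma$, and each element of $N$ is uniquely $cr$ with $c \in C$ and $r \in R'$. For $r = (e,f,\gamma) \in R'$, the $R'$-component of $rn$ gives the coset $V(o)\gamma\gamma_0$, and hence $\gamma$. It also gives $e(\gamma e_0)$ and the values of $f(\gamma f_0)$ off $o$. Right cancellation recovers $r$. Lastly, if $n\,d_{o'}(m)$ were in $C$, then $\gamma_0 \in V(o)$, and the second coordinate would again be noninvertible on $o'$.
\end{proof}

Let $G$ be the group of all triples $(1,f,\gamma) \in N$ such that the values of $f$ are invertible. Let $\Gamma_o = \{\gamma \in \Gamma : \gamma(o) = o\}$.

\begin{lem}\label{lem:group} The groups $\Gamma$, $\Gamma_o$, and $G$ are finitely generated, and $G$ is recursively presented.
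\end{lem}
\begin{proof}
Since $V_c$ is the union of the groups $\lambda^k V(Z_0) \lambda^{-k}$, the group $\Gamma$ is generated by $U$ and $V(Z_0)$. In the same way $\Gamma_o$ is generated by $U$, $V(o)$, and $V(Z_0 \setminus o)$. By (V2), $G$ is generated as a monoid by $\Gamma$ and the elements $d_o(a)$ for which $a \in A$ is invertible in $M$.

The maps $t, \lambda, \kappa$ and their inverses act computably on cylinder sets. Given a word in the generators of $G$, we can therefore compute $u \in U$ and finite tables for $v \in V_c$ and $f \in \widetilde{D}$ such that the word represents $(1,\bar{f},vu)$. This is the identity exactly when $u = 1$, $v = 1$, and the finitely many values of $f$ are equal to $1$ in $M$. That condition is recursively enumerable.
\end{proof}

\section{A Characterization of Recursively Presented Cancellative Monoids}

We keep the notation of the previous section. Our first goal is to show that $N$ is defined by the relations of $G$, the relations of $M$, and finitely many others.

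Let $Q_0$ be the monoid generated by $G$ and symbols $\sigma$, $\eta$, and $d_o(a)$ for $a \in A$, subject to the relations of $G$ and the relations (R1)--(R5) below. We begin with:
\begin{enumerate}

\item[(R1)] Each $d_o(a)$ commutes with $\Gamma_o$. If $a$ is invertible in $M$, then $d_o(a)$ is the element of $G$ with that name.

\end{enumerate}
By (R1) and (V2) we may define $d_Z(a) = \gamma\, d_o(a)\, \gamma^{-1}$ in $Q_0$, using any $\gamma \in \Gamma$ with $\gamma(o) = Z$. We extend $d_Z$ multiplicatively to $A^*$.
\begin{enumerate}

\item[(R2)] If $Z$ and $Z'$ are disjoint and $a,b \in A$, then $d_Z(a)$ commutes with $d_{Z'}(b)$, and $d_Z(a)\, d_{Z'}(a) = d_{Z \cup Z'}(a)$.

\end{enumerate}
Given $f \in \widetilde{D}$, cover its support by finitely many disjoint sets $Z$ on which $f$ is constant, and let $[f]$ be the product of the elements $d_Z(f(Z))$. By (R2) this is unchanged by refining the cover. Hence $f \mapsto [f]$ is a well-defined homomorphism $\widetilde{D} \to Q_0$, and $\gamma [f] \gamma^{-1} = [\gamma f]$ for $\gamma \in \Gamma$.

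By (V1) there is $v_0 \in V(\lambda Z_0)$ with $v_0 \ell = \ell_{Y \setminus Z_0}$. Put $\eta' = v_0 \eta v_0^{-1}$. The remaining relations are:
\begin{enumerate}

\item[(R3)] $\lambda\eta = \eta\lambda$, $\;t\sigma t^{-1} = \sigma\eta$, and $\kappa\sigma = \sigma\kappa$.

\item[(R4)] $\sigma$ commutes with $V(Z_1)$ and with each $d_o(a)$.

\item[(R5)] $\eta'$ commutes with $V(Z_0)$ and with each $d_o(a)$, and $\eta = \eta'\,[\ell_{Z_0}]$.

\end{enumerate}

All of these relations hold in $N$. Given the relations of $G$, they follow from finitely many of their instances. Indeed, the groups that appear are finitely generated, and by (V2) it is enough to impose (R2) for one pair $(Z,Z')$.

\begin{defn} An element $r \in Q_0$ is \emph{trivial on $Z$} if it commutes with $V(Z)$ and with $[f]$ for every $f \in \widetilde{D}$ supported in $Z$. We say that $s \in Q_0$ \emph{agrees with $f \in \widetilde{L}$ on $Z$} if $s = r\,[f_Z]$ for some $r$ that is trivial on $Z$.
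\end{defn}

Suppose that $s$ and $s'$ agree with $f$ and $f'$ on $Z$. Then $ss'$ agrees with $ff'$ on $Z$, and $\gamma s \gamma^{-1}$ agrees with $\gamma f$ on $\gamma Z$. Also, $s$ agrees with $f$ on each $Z' \subseteq Z$, as one sees by replacing $r$ with $r\,[f_{Z \setminus Z'}]$.

\begin{lem}\label{lem:agree} For every $Z$, the elements $\eta$ and $\sigma$ of $Q_0$ agree with $\ell$ and $p$, respectively, on $Z$.
\end{lem}
\begin{proof}
Let $i$ be $0$ or $1$. Every proper nonempty compact open subset of $Z_i$ is a $V(Z_i)$-translate of $o$, and $Z_i$ is the disjoint union of two such sets. So an element that commutes with $V(Z_i)$ and with each $d_o(a)$ is trivial on $Z_i$.

Thus (R5) says that $\eta$ agrees with $\ell$ on $Z_0$. Conjugating by $\lambda^k$, we find that it agrees with $\ell$ on $\lambda^k Z_0$, which contains $Z$ for large $k$.

Similarly, (R4) and conjugation by $\kappa^k$ show that $\sigma$ is trivial on each $Z \subseteq Y^-$. It agrees with $p$ on such a set, since $p = 1$ on $Y^-$. Now suppose that $\sigma$ agrees with $p$ on $tZ$. Then $t\sigma t^{-1} = \sigma\eta$ agrees with $p\,\ell = tp$ on $tZ$, and so $\sigma$ agrees with $p$ on $Z$. For any $Z$ we have $t^k Z \subseteq Y^-$ when $k$ is large, and the lemma follows by induction.
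\end{proof}

\begin{prop}\label{prop:presentation} Let $Q$ be the quotient of $Q_0$ by the relations
\begin{equation}\label{eq:M}
d_o(w) = d_o(w') \quad \text{for all } w, w' \in A^* \text{ that are equal in } M.
\end{equation}
Then the natural homomorphism $\theta : Q \to N$ is an isomorphism.
\end{prop}
\begin{proof}
In $Q$ the element $[f]$ depends only on $\bar{f}$, so we may work with $M$-valued functions. By (R3), the elements $\sigma_u = u\sigma u^{-1}$ and $\eta_u = u \eta u^{-1}$ of $Q$ depend only on the appropriate cosets and satisfy the relations of $E$. By Lemma \ref{lem:agree}, each letter $s$ agrees with $\varphi(s)$ on every compact open set.

Fix $Z$ and a finite set $\Sigma$ of letters. We claim that there are elements $s^\circ \in Q$ for $s \in \Sigma$, trivial on $Z$, such that
\[
s = s^\circ\, [\varphi(s)_Z], \qquad \theta(s^\circ) = (s, \varphi(s)_{Y \setminus Z}, 1),
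\]
and such that $\sigma_u^\circ \eta_u^\circ = \sigma_{ut}^\circ$ whenever these three letters lie in $\Sigma$.

Each value of $\varphi(s)$, including $1$, is taken on a noncompact set. We can therefore choose $Z' \supseteq Z$ so that, for all $s \in \Sigma$, the value $1$ and the values of $\varphi(s)$ on $Z$ are also taken on $Z' \setminus Z$. By (V1) there is $v_s \in V(Z')$ carrying $\varphi(s)_{Z'}$ to $\varphi(s)_{Z' \setminus Z}$. Put $s^\circ = v_s s v_s^{-1}$. For \emph{every} factorization $s = r\,[\varphi(s)_{Z'}]$ with $r$ trivial on $Z'$, we then have
\begin{equation}\label{eq:hole}
s^\circ = r\,[\varphi(s)_{Z' \setminus Z}].
\end{equation}
This gives all but the last assertion of the claim. If $r$ and $r'$ occur in such factorizations of $\sigma_u$ and $\eta_u$, then $rr'$ occurs in one of $\sigma_{ut}$. Applying \eqref{eq:hole} to all three gives $\sigma_u^\circ \eta_u^\circ = \sigma_{ut}^\circ$, and the claim is proved.

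Let $(e,f,\gamma) \in N$, with $e = s_1 \cdots s_k$ and $f = \varphi(e)$ off $Z$. Then $(e,f,\gamma)$ is the image of $s_1^\circ \cdots s_k^\circ\, [f_Z]\, \gamma$. Thus $\theta$ is surjective.

The monoid $Q$ is generated by $\Gamma$, $\sigma$, $\eta$, and the elements $d_o(a)$. By moving the elements of $\Gamma$ to the right, we can write any element as $q\gamma$. Here $\gamma \in \Gamma$, and $q$ is a product of factors $[g]$ and $vsv^{-1}$ with $g \in D$, $v \in V_c$, and $s$ a letter. Suppose that
\[
\theta(q\gamma) = \theta(q'\gamma') = (e,f,\gamma).
\]
Then $\gamma = \gamma'$, and the words $s_1 \cdots s_k$ and $s_1' \cdots s_m'$ formed by the letters in $q$ and $q'$ both represent $e$. Let $\Sigma$ contain all letters in a derivation of one word from the other in $E$. Let $Z$ contain the supports of all the $g$ and $v$ that occur in $q$ and $q'$. Then $vsv^{-1} = s^\circ\,[(v\varphi(s))_Z]$ for each such factor. Since the elements $s^\circ$ are trivial on $Z$, we obtain
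\[
q = s_1^\circ \cdots s_k^\circ\, [f_Z] \quad \text{and} \quad q' = (s_1')^\circ \cdots (s_m')^\circ\, [f_Z].
\]
By the claim, the derivation in $E$ can be repeated with the elements $s^\circ$. Therefore $q = q'$, and $\theta$ is injective.
\end{proof}

The next lemma shows that the relations \eqref{eq:M} already hold in $Q_0$ after multiplication by $\sigma$.

\begin{lem}\label{lem:sigma} If $w, w' \in A^*$ are equal in $M$, then $\sigma\, d_o(w) = \sigma\, d_o(w')$ in $Q_0$.
\end{lem}
\begin{proof}
Choose $k$ with $(w,w') = (w_{2k},w_{2k+1})$, and let $b$ be the block $(2k,|w|)$. Let $Z = o \cup o' \cup b$, and choose $v \in V(Z)$ with $v(b) = b \cup o$. The function $p$ equals $w$ on $b$ and $1$ on the rest of $Z$. By Lemma \ref{lem:agree}, $\sigma = r\, d_b(w)$ with $r$ trivial on $Z$. Hence
\[
v\sigma v^{-1} = r\, d_{b \cup o}(w) = \sigma\, d_o(w).
\]
The element $v' = \kappa v \kappa^{-1}$ lies in $V(\kappa Z)$ and carries $\kappa b$ onto $\kappa b \cup o$. Since $p$ equals $w'$ on $\kappa b$ and $1$ on the rest of $\kappa Z$, the same calculation gives $v' \sigma v'^{-1} = \sigma\, d_o(w')$. But $\kappa$ commutes with $\sigma$ and with $d_o(w)$, so
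\[
v' \sigma v'^{-1} = \kappa\,(v \sigma v^{-1})\,\kappa^{-1} = \sigma\, d_o(w). \qedhere
\]
\end{proof}

\begin{rem} In the class of all monoids one could now remove $\sigma$ by adjoining a left inverse. In a left cancellative monoid this would make $\sigma$ invertible, and with it all of its factors $d_b(w)$. Then $M$ would have to embed in a group. We will instead place a copy of $\sigma$ inside each noninvertible generator.
\end{rem}

\begin{thm}\label{thm:main} Let $\K$ be the class of left cancellative, of right cancellative, or of cancellative monoids. For a finitely generated monoid $M$ in $\K$, the conditions (H1), (H2), and (H3) are equivalent. In particular, $M$ is recursively presented if and only if it embeds in a finitely presented monoid that belongs to $\K$.
\end{thm}
\begin{proof}
A presentation of a monoid in $\K$ is also a $\K$-presentation of it, so (H3) implies (H2). A monoid with a finite $\K$-presentation is recursively presented, as are its finitely generated submonoids. So (H2) implies (H1).

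Assume (H1). Passing to opposite monoids if necessary, we may suppose that $\K$ is the left cancellative or the cancellative class. Let $A_0$ be the set of generators that are not invertible in $M$. Form $N'$ by adjoining to $N$ generators $x_a, y_a$ for $a \in A_0$, with the relations:
\begin{enumerate}

\item[(R6)] $x_a$ and $y_a$ commute with $C$, and $x_a\, \sigma\, y_a = d_{o'}(a)$.

\end{enumerate}
Here it is enough to use a finite generating set of $C$, which we choose to contain $d_o(A)$. By Lemma \ref{lem:group} and Higman's theorem, $G$ is a subgroup of a finitely presented group $G'$. Let
\[
F = N' *_G G'.
\]
Lemmas \ref{lem:transversal}, \ref{lem:factor}, and \ref{lem:amalgam} show that $F$ is left cancellative and contains $N$, and hence $M$. If $M$ is cancellative, the same lemmas apply to the opposite monoids, with $x_a$ and $y_a$ interchanged. So $F$ belongs to $\K$ in either case.

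By Proposition \ref{prop:presentation}, $F$ is defined by a finite presentation of $G'$, finitely many instances of (R1)--(R6), and the relations \eqref{eq:M}. Let $F_0$ be the finitely presented monoid obtained by omitting \eqref{eq:M}. All relations of $Q_0$ hold in $F_0$. We complete the proof by deriving \eqref{eq:M} in $F_0$.

Let $w$ and $w'$ be equal in $M$. If they represent an invertible element, then all of their letters are invertible, and $d_o(w) = d_o(w')$ is a relation of $G$. Otherwise each of the two words contains a member of $A_0$. For $a \in A_0$, (R4), (R6), and Lemma \ref{lem:sigma} give
\[
d_o(w)\, d_{o'}(a) = x_a\, \sigma\, d_o(w)\, y_a = x_a\, \sigma\, d_o(w')\, y_a = d_o(w')\, d_{o'}(a).
\]
By (V2) we may replace $o$ and $o'$ with any disjoint sets $Z$ and $Z'$. Since $d_Z(A^*)$ commutes with $d_{Z'}(A^*)$, it follows that
\[
d_Z(w)\, d_{Z'}(z) = d_Z(w')\, d_{Z'}(z)
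\]
for every word $z$ that contains a member of $A_0$. Now write $o$ as a disjoint union $Z \cup Z'$. We use this equation first with $z = w$, and then with $z = w'$ and the two sets interchanged:
\begin{align*}
d_o(w) &= d_Z(w)\, d_{Z'}(w) \\
       &= d_Z(w')\, d_{Z'}(w) \\
       &= d_Z(w')\, d_{Z'}(w') = d_o(w').
\end{align*}
Thus $F = F_0$, and (H3) holds.
\end{proof}

The theorem also holds for cancellative semigroups. Indeed, a cancellative semigroup with no identity remains cancellative when one is adjoined, and a finitely presented monoid is finitely presented as a semigroup.

\section{Right Units, Categories, and Universal Monoids}

We close with three applications. An inverse monoid is \emph{finitely presented special} if it has a finite inverse monoid presentation whose relations all have the form $w = 1$. Its \emph{right units} are the elements $s$ with $ss^* = 1$.

\begin{cor} A finitely generated monoid embeds in the right units of a finitely presented special inverse monoid if and only if it is right cancellative and recursively presented.
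\end{cor}
\begin{proof}
The involution is an anti-isomorphism from the right units onto the paths, so we may prove the dual statement. The paths in a finitely presented inverse monoid are left cancellative, and equality of words is recursively enumerable. This gives one implication.

For the other, Theorem \ref{thm:main} reduces us to a left cancellative monoid $F$ with finitely many generators $x$ and relations $u_i = v_i$. This case is covered by \cite{DG1}, and zigzag maps give a short proof. Let $S$ be the inverse monoid with the same generators and with relations $x^*x = 1$ and $u_i^* v_i = 1$. In $S$ we have $u_i = u_i u_i^* v_i \leq v_i$, and $v_i \leq u_i$ by symmetry. So $F$ maps to the paths in $S$. There is also a homomorphism $S \to \ZM(F)$ with $x \mapsto \tau_x$. The composite $\alpha \mapsto \tau_\alpha$ is injective, and hence $F$ embeds in the paths in $S$.
\end{proof}

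\begin{cor} A finitely generated left cancellative category is recursively presented if and only if it embeds in a finitely presented left cancellative category.
\end{cor}
\begin{proof}
A finitely generated subcategory of a finitely presented category is recursively presented. Conversely, let $\C$ be recursively presented, with finite set of objects $\C^0$. Let $M$ be the monoid whose left cancellative presentation consists of the generators and relations of $\C$, with all identity arrows set equal to $1$. Then $M$ is recursively presented.

For each object $v$ choose a bijection $\psi_v : v\C \times \NN \to \NN$. The formula
\[
\alpha \mapsto \psi_{r(\alpha)} \circ (\tau_\alpha \times \mathrm{id}) \circ \psi_{s(\alpha)}^{-1}
\]
defines a faithful functor from $\C$ to the paths in $I(\NN)$. It factors through $M$, so the functor $\C \to M$ is faithful. Embed $M$ in a finitely presented left cancellative monoid $F$. Then $\alpha \mapsto (r(\alpha), \alpha, s(\alpha))$ embeds $\C$ in the matrix category $\C^0 \times F \times \C^0$. This is the product of $F$ with a finite groupoid, so it is left cancellative and finitely presented.
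\end{proof}

The last application shows that the monoid $F$ in Theorem \ref{thm:main} must depend on $M$.

\begin{cor} No finitely presented left cancellative monoid contains a copy of every finitely presented cancellative monoid.
\end{cor}
\begin{proof}
Malcev \cite{Malcev} showed that the monoid $M_0$ with generators $a$, $b$, $c$, $d$, $x$, $y$, $u$, $v$ and relations
\[
ax = by, \qquad cx = dy, \qquad au = bv
\]
is cancellative and has $cu \neq dv$. If these relations hold in a left cancellative monoid and $x$ is invertible there, then $v = yx^{-1}u$ and $c = dyx^{-1}$, so that $cu = dv$.

Let $H$ be a torsion-free finitely presented group with unsolvable word problem. Boone's group is an example, as it is built from free groups by HNN extensions and free products \cite[Chapter 12]{Rotman}. Fix a finite monoid presentation of $H$. For a word $h$ in its generators, let $\Pi_h$ consist of the generators and relations of $H$ and $M_0$, a further generator $z$, and the relation
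\[
zh = hzx.
\]

If $h = 1$ in $H$, then $x = 1$ in every solution of $\Pi_h$ in a left cancellative monoid. If $h \neq 1$, then $\Pi_h$ has a solution with $cu \neq dv$ in the cancellative monoid $M_0^H \rtimes H$. Namely, identify $M_0$ with the functions supported at $1 \in H$, and let $z$ be equal to $x$ on $\{h^n : n \geq 1\}$ and to $1$ elsewhere. In this case $cu \neq dv$ in the monoid with cancellative presentation $\Pi_h$. By Theorem \ref{thm:main}, that monoid embeds in a finitely presented cancellative monoid.

Suppose that a finitely presented left cancellative monoid $K$ contains every finitely presented cancellative monoid. Then $h \neq 1$ if and only if $\Pi_h$ has a solution in $K$ with $x$ not invertible. A word represents an invertible element of $K$ exactly when all of its letters do, so invertibility in $K$ is decidable. Equality in $K$ is recursively enumerable. By searching for solutions we could thus enumerate the words $h \neq 1$, and this would solve the word problem in $H$.
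\end{proof}

\end{document}
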